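\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bP}{\mathbb{P}}\newcommand{\bL}{\mathbb{L}}
\newcommand{\bE}{\mathbb{E}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cV}{\mathcal{V}}
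\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\ft}{\mathfrak{t}}\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fG}{\mathfrak{G}}
\newcommand{\sst}{\mathrm{ss}}\newcommand{\ab}{\mathrm{ab}}\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\Prym}{Prym}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Td}{Td}\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The equivariant Verlinde formula for an arbitrary reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the graded dimension of the space of sections of a positive line bundle on the stack of semistable $L$-valued $G$-Higgs bundles over a curve, for every connected reductive group $G$ and every topological type. Torsion in $\pi_1(G)$, which earlier proofs exclude, enters through Gauss sums attached to the stabilizers of the solutions of the Bethe ansatz equation. In genus at least two our hypothesis on $L$ is the weakest possible.
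\end{abstract}

\maketitle

Let $\Sigma$ be a smooth projective complex curve of genus $g$, and let $G$ be a connected reductive group. Scaling the Higgs field grades the sections of a line bundle $\cL$ on the stack $\cH^\sst$ of semistable $G$-Higgs bundles. The equivariant Verlinde formula evaluates the series
\[
\dim_{\bC^*}H^0(\cH^\sst,\cL)=\sum_n t^n\dim H^0(\cH^\sst,\cL)_{\text{weight }n}
\]
as a finite sum over solutions of a Bethe ansatz equation. It was proposed by Gukov and Pei \cite{GP}. It was proved by Andersen, Gukov and Pei \cite{AGP} for simple, simply connected $G$, and by Halpern-Leistner \cite{HL} whenever $\pi_1(G)$ is free. This leaves out $PGL_n$, $SO_n$, and every other semisimple group which is not simply connected. For simple groups of this kind, Gukov, Pei, Reid and Shehper \cite{GPRS} predicted a formula by gauging the center in a topological field theory, under a divisibility condition on the level. We prove a formula for all $G$, all topological types, and all positive line bundles.

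The new features are already visible for $G=PGL_2$, with $g>1$ and Higgs fields valued in the canonical bundle $K$. There are two topological types $\gamma\in\{0,1\}$, and a theta characteristic $\sqrt K$ determines a Pfaffian line bundle $\Pf$ of level $2$. For $m>0$ we show that $\Pf^m$ has no higher cohomology on $\cH^\sst$, and that $\dim_{\bC^*}H^0(\cH^\sst,\Pf^m)$ equals
\begin{equation}\label{eqn:PGL2}
\frac1{2^{2g}}\sum_{j=1}^{2m+1}(-1)^{\gamma(j-1)}\,\fG_j
\left[\frac{4\left(m+1+\frac{ty_j}{1-ty_j}+\frac{t}{y_j-t}\right)}{(1-t)(1-ty_j)(1-ty_j^{-1})(2-y_j-y_j^{-1})}\right]^{g-1}.
\end{equation}
Here $y_j=e^{\pi ij/(m+1)}+O(t)$ is the formal solution of $y^{m+1}(1-ty^{-1})=(-1)^j(1-ty)$. The weight $\fG_j$ is $1$ except at the solution $y_{m+1}=-1$, whose centralizer is disconnected. There it is $2^{2g}$ for even $m$, as predicted in \cite{GPRS}, and $(-1)^{h^0(\sqrt K)}2^g$ for odd $m$. For instance
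\[
\dim_{\bC^*}H^0(\cH^\sst,\Pf)=\frac{(1+t)^{2g-2}+(-1)^{\gamma+h^0(\sqrt K)}(1-t)^{2g-2}}{2(1-t^2)^{3g-3}},
\]
so the answer is no longer a function of the level and the topological type alone.

The argument has three parts.
\begin{enumerate}
\item We localize indices on the stack of $G$-bundles to Prym varieties of \'etale covers of $\Sigma$. See Lemma \ref{lem:support} and Proposition \ref{prop:abelianization}.
\item We evaluate the contributions of the Prym varieties. The result is an index formula of Teleman--Woodward type with no hypothesis on $\pi_1(G)$. See Theorem \ref{thm:index}.
\item We pass to semistable Higgs bundles and show that only $H^0$ contributes. See Theorems \ref{thm:main_index} and \ref{thm:main}.
\end{enumerate}

\subsection{What's in this paper?}

The main result is Theorem \ref{thm:main}. Let $Z$ be the torsion subgroup of $\pi_1(G)$, let $\cL$ be a positive line bundle of level $k$ on the component of type $\gamma$, and let the Higgs field take values in a line bundle $L$. The theorem says that the higher cohomology of $\cL$ on $\cH^\sst$ vanishes and that
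\[
\dim_{\bC^*}H^0(\cH^\sst,\cL)=\frac{\mathsf d(\cL)}{|Z|^{2g}}(1-t)^{\#_L}\sum_{\lambda\in P_k}e^{-2\pi i\lambda(\gamma)}\,\fG_\lambda\,\prod_\alpha\bigl(1-te^\alpha(f_{\lambda,t})\bigr)^{-\chi(L)}\,\theta_t(f_{\lambda,t})^{1-g}.
\]
The sum runs over the integrable weights of level $k$, and $f_{\lambda,t}$ is the corresponding solution of the Bethe equation. The number $\mathsf d(\cL)$ is $1$ for semisimple $G$. The Gauss sum $\fG_\lambda$ is evaluated in Lemma \ref{lem:gauss}.

The theorem applies in every genus when $\deg L\ge g$. This covers both cases of \cite[Theorem 3.11]{HL}, namely $\deg L>\max(0,2g-2)$, and $L=K$ with $g>1$. For $g>1$ it also applies to every $L$ of degree $g-1$ which is not a theta characteristic. For each remaining $L$ the formula is false (Proposition \ref{prop:sharp}).

\subsection{A note on earlier work}

The hypothesis on $\pi_1(G)$ in \cite{HL} is inherited from the index formula of Teleman and Woodward \cite{TW}. The plan of combining affine Weyl symmetry with localization is theirs, and they point out that other groups would require further calculations. Loizides \cite{Lo} has given an analytic treatment of their formula.

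The constant term $t=0$ has its own history. It was computed for $PGL_2$ by Pantev \cite{Pa}, for $PGL_p$ by Beauville \cite{Be}, and for quotients of $SL_n$ by Oprea \cite{Op}. The signs in rank two appear in \cite{AM}. A general formula was conjectured by Fuchs and Schweigert \cite{FS}. Its symplectic version with at most one marked point was proved at special levels by Alekseev, Meinrenken and Woodward \cite{AMW}, and in general by Meinrenken \cite{Me}. From \cite{Me} we take the idea of finding the phases with a Coxeter element, and Lemma \ref{lem:volume} is a counterpart of a volume computation in \cite{AMW}. For the physics of the deformed formula, see \cite{GPRS} and also \cite{CFK}.

Part (3) follows \cite{HL}. We quote the quantization theorem from that paper, and the vanishing theorem from Teleman's appendix to it. The estimate in Proposition \ref{prop:classical} adapts the isotropy argument for the global nilpotent cone \cite{BD,Gi}.

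\section{Background}

We write $J$ for the Jacobian of $\Sigma$ and fix a point $x\in\Sigma$. Let $T\subset G$ be a maximal torus, with Weyl group $W$, cocharacter lattice $N$ and character lattice $M$. The Borel subgroup $B\supset T$ contains the negative roots, and $\rho$ is half the sum of the positive roots. Let $C$ be the identity component of the center, $G'$ the derived group, and $\widetilde G\supset\widetilde T$ the universal cover of $G'$ with its maximal torus. We decompose $\ft=\fz\oplus\ft'$ and $\fg'=\bigoplus_j\fg_j$, where $\fg_j$ is simple with dual Coxeter number $h_j^\vee$. The root and coroot lattices are $Q$ and $Q^\vee$, and $N'=N\cap\ft'$. Then
\[
\pi_1(G)=N/Q^\vee,\qquad Z:=\pi_1(G)_{\rm tors}=N'/Q^\vee=\ker(\widetilde G\to G).
\]
Linear and bilinear forms on $\ft'$ are extended by zero on $\fz$, and a bilinear form is also viewed as a map $\ft\to\ft^\vee$. A subscript $c$ denotes the compact part of a diagonalizable group, or of one of its components. Put $\Delta=\prod_\alpha(1-e^\alpha)$, the product over all roots, and call $f\in T$ \emph{regular} if $\Delta(f)\neq0$. The centralizer in $\widetilde G$ of a regular element of $\widetilde T$ is $\widetilde T$.

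We fix a Coxeter element $w_*\in W$ and use two facts about it, from \cite{Ko} and \cite[\S2]{Me}.
\begin{enumerate}
\item[(C1)] The map $1-w_*$ carries the coweight lattice of $\fg'$ isomorphically onto $Q^\vee$.
\item[(C2)] Let $\zeta_*$ be the point of an alcove at which, in each simple factor, the simple affine roots of that alcove take equal values. Then $\exp(2\pi i\zeta_*)$ is conjugate in $\widetilde G$ to a lift of $w_*$.
\end{enumerate}

\subsubsection{The stack of Higgs bundles}

Fix $\gamma\in\pi_1(G)$ and a lift $\xi_0\in N$. Let $\cM$ be the smooth connected stack of $G$-bundles of type $\gamma$. Write $\pi:\Sigma\times\cM\to\cM$ for the projection, $E^*V$ for the universal vector bundle attached to a representation $V$, and $E_x^*V$ for its restriction to $x$. As in \cite{HL}, the stack of $L$-valued Higgs bundles is the quasi-smooth derived stack
\[
\cH=\cH_L=\underline{\rm Spec}_\cM\Sym(\cP_L),\qquad
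\cP_L=R\pi_*(L^\vee\otimes K\otimes E^*\fg')[1]\oplus\bigl(\cO\otimes H^0(L)^\vee\otimes\fz\bigr),
\]
with $\Sym^n$ in weight $n$. Its classical truncation $\cH^\cl$ parameterizes a bundle with a section of its adjoint bundle twisted by $L$.

\subsubsection{Line bundles}

If $C$ acts nontrivially on $\cL\in{\rm Pic}(\cM)$, then $\cL$ has no cohomology on $\cH^\sst$. We therefore always assume that $C$ acts trivially. Put $E_\Sigma^*V=R\pi_*(\sqrt K\otimes E^*V)$ and $D_\Sigma V=\det^{-1}E_\Sigma^*V$. Let $J_G$ be the coarse space of $G/G'$-bundles of the type induced by $\gamma$, a torsor for $J\otimes(N/N')$. By the description of $H^*(\cM;\bQ)$ in \cite{AB}, there is a unique expression
\begin{equation}\label{eqn:c1}
c_1(\cL)=\sum_j\frac{k_j}{2h_j^\vee}\,c_1(D_\Sigma\fg_j)+\omega_\ab,\qquad\omega_\ab\in H^2(J_G;\bQ).
\end{equation}
We call $k=(k_j)$ the \emph{level}. The $k_j$ are integers, being the degrees of $\cL$ on the rational curves used in Lemma \ref{lem:support}. We assume $k_j\ge0$ throughout. We call $\cL$ \emph{positive} if all $k_j>0$ and $\omega_\ab$ is ample. This includes the bundles $\cL(\mu)$ in the main theorem of \cite{HL}. We set $\mathsf d(\cL)=\int_{J_G}e^{\omega_\ab}$.

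Let $c_j=\sum\alpha^2$, summed over the positive roots of $\fg_j$, and define bilinear forms
\[
c=\sum_jc_j,\qquad b=\sum_j\frac{k_j}{h_j^\vee}c_j,\qquad b'=b+c .
\]
The form $b'$ is positive definite on $N'_\bR$; our sign is opposite to that of \cite{TW,HL}. For the highest root $\vartheta$ of $\fg_j$ we have $b'(\vartheta^\vee)=(k_j+h_j^\vee)\vartheta$. The $W$-orbits of the $\vartheta^\vee$ span $Q^\vee$, so $b'(Q^\vee)\subset Q$.

Let $S\subset T$ be a torus, and consider a point of $\cM$ induced from a $Z_G(S)$-bundle whose type is represented by $\xi\in N$. By Riemann--Roch, $S$ acts on the fiber of $D_\Sigma\fg_j$ with weight $-2c_j(\xi)|_S$. Hence \eqref{eqn:c1} shows that
\begin{equation}\label{eqn:weight}
S\text{ acts on the fiber of }\cL\text{ with weight }-b(\xi)|_S .
\end{equation}
In particular $b(\xi)\in M$ for every $\xi\in\xi_0+Q^\vee$.

\subsubsection{Hecke modifications}

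Suppose a $G$-bundle $P$ has a reduction to $T$ over the formal disc at $x$. For $\xi\in N$, let $P(\xi x)$ be the modification which twists the line bundle of weight $\mu$ by $\cO(\mu(\xi)x)$. Let $\cM_0$ be the stack of topologically trivial $G$-bundles.

\begin{lem}\label{lem:hecke}
There is a line bundle $\cL_0$ on $\cM_0$ such that $G$ acts trivially on its fiber at the trivial bundle, and such that for $\xi\in\xi_0+Q^\vee$ one has, in families,
\[
\cL|_{P(\xi x)}\simeq\cL_0|_P\otimes(P_x\times_T\bC_{-b(\xi)}).
\]
\end{lem}

\begin{proof}
Let $S$ be a spherical Schubert variety in the component $\gamma$ of the affine Grassmannian. It is normal and projective, and $H^1(S,\cO)=0$. Modifications at $x$ bounded by $S$ form an $S$-bundle over $\cM_0$ which maps to $\cM$. Pull $\cL$ back to it.

On the fiber over the trivial bundle we obtain a $G$-equivariant line bundle $\cL_S$. Its linearization extends uniquely to $G[[z]]$, since $S$ is normal and the kernel of $G[[z]]\to G$ is pro-unipotent. Thus $\cL_S$ defines a second line bundle on the $S$-bundle. The ratio of the two is trivial on one fiber. It is then trivial on all fibers, because the Picard scheme of $S$ is discrete and $\cM_0$ is connected. So the ratio descends to a line bundle $\cL_0$ on $\cM_0$, which is unchanged when $S$ is enlarged. By \eqref{eqn:weight}, $T[[z]]$ acts on the fiber of $\cL_S$ at $\xi$ through the character $-b(\xi)$.
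\end{proof}

\subsubsection{Gauss sums}

The abelian variety $J\otimes N=H^1(\Sigma,N_\bR)/H^1(\Sigma,N)$ parameterizes $T$-bundles of degree zero framed at $x$. The point $v$ is the flat bundle with holonomy $\exp(2\pi iv)$. By Lemma \ref{lem:hecke}, the pullback of $\cL_0$ to $J\otimes N$ is also the pullback of $\cL$ under $P\mapsto P(\xi_0x)$. By the Appell--Humbert theorem \cite{Mu}, it is the quotient of $H^1(\Sigma,N_\bR)\times\bC$ by
\begin{equation}\label{eqn:AH}
(v,s)\sim\bigl(v+u,\ \varsigma(u)\,e^{\pi\mathsf H(v,u)+\frac\pi2\mathsf H(u,u)}s\bigr),\qquad u\in H^1(\Sigma,N),
\end{equation}
for a unique Hermitian form $\mathsf H$ and semicharacter $\varsigma$. By \eqref{eqn:c1}, the restriction of ${\rm Im}\,\mathsf H$ to $H^1(\Sigma,N'_\bR)$ is, up to sign, the cup product contracted with $b$. For $u\in H^1(\Sigma,N')$ we define
\[
\epsilon(u)=\varsigma(u)\exp\bigl(\pi i\,{\rm Im}\,\mathsf H((1-w_*)^{-1}u,\,u)\bigr).
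\]

\begin{lem}\label{lem:epsilon}
Let $v=(1-w_*)^{-1}u$. Any lift $n\in N_G(T)$ of $w_*$ is an automorphism of the $G$-bundle with holonomy $\exp(2\pi iv)$, and it acts on the fiber of $\cL_0$ by $\epsilon(u)$.
\end{lem}

\begin{proof}
Since $w_*v=v-u$, the element $n$ commutes with the holonomy. The pullback of $\cL_0$ is $N_G(T)$-equivariant, with trivial action over the origin. This forces $n$ to act by $(v,s)\mapsto(w_*v,s)$. By \eqref{eqn:AH},
\[
(v-u,s)\sim\bigl(v,\ \varsigma(u)e^{\pi\mathsf H(v,u)-\frac\pi2\mathsf H(u,u)}s\bigr).
\]
The real part of the exponent vanishes because $\mathsf H(v-u,v-u)=\mathsf H(v,v)$.
\end{proof}

Let $P_k$ be the set of dominant weights $\lambda$ of $\widetilde G$ with $\lambda(\vartheta^\vee)\le k_j$ for the highest root $\vartheta$ of each $\fg_j$. For $\lambda\in P_k$ put
\[
f_\lambda=\exp\bigl(2\pi i\,b'^{-1}(\lambda+\rho)\bigr)\in\widetilde T,\qquad Z_\lambda=\{z\in Z:zf_\lambda\in Wf_\lambda\}.
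\]
Thus $Z_\lambda$ is the stabilizer of $\lambda$ for the usual action of $Z$ on $P_k$. Write $b_*(y,y')=b((1-w_*)^{-1}y,y')$. A symplectic basis of $H_1(\Sigma,\bZ)$ gives coordinates $u=(u_i,u_i')_{i=1}^g$ on $H^1(\Sigma,-)$.

\begin{lem}\label{lem:gauss}
The form $\beta=e^{2\pi ib_*}$ descends to a bicharacter $Z_\lambda\times Z_\lambda\to\{\pm1\}$. The function $\psi(u)=\varsigma(u)(-1)^{\sum b(u_i,u_i')}$ descends to a character of $H^1(\Sigma,Z_\lambda)$, and
\[
\epsilon(u)=\psi(u)\prod_{i=1}^g\beta(u_i,u_i')
\]
descends to this group as well. If $Z_\lambda^0$ is the radical of $\beta$, then the Gauss sum
\[
\fG_\lambda:=\sum_{u\in H^1(\Sigma,Z_\lambda)}\epsilon(u)
\]
vanishes unless $\psi$ is trivial on $H^1(\Sigma,Z^0_\lambda)$. In that case $\fG_\lambda=\pm|Z_\lambda|^g|Z_\lambda^0|^g$, where the sign is the Arf invariant of $\epsilon$ on $H^1(\Sigma,Z_\lambda/Z_\lambda^0)$.
\end{lem}

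\begin{proof}
Let $N_\lambda\subset N'$ be the preimage of $Z_\lambda$. For $y\in N_\lambda$ there is a $w\in W$ with
\[
b'(y)\in w(\lambda+\rho)-(\lambda+\rho)+b'(Q^\vee)\subset Q .
\]
Also $c(y)\in Q$, so $b(N_\lambda)\subset Q$. By (C1), $b_*$ is integral on $Q^\vee\times N_\lambda$. The identity $(1-w_*)^{-1}+(1-w_*^{-1})^{-1}=1$ gives
\begin{equation}\label{eqn:bstar}
b_*(y,y')+b_*(y',y)=b(y,y'),
\end{equation}
which is an integer on $N_\lambda$. So $\beta$ is a skew bicharacter of $Z_\lambda$. The same argument applies to the image of $Z_\lambda$ in each simple factor. That image is cyclic or $(\bZ/2)^2$, and therefore $\beta^2=1$.

By \eqref{eqn:bstar}, ${\rm Im}\,\mathsf H((1-w_*)^{-1}u,u)=\pm\sum_i(2b_*(u_i,u_i')-b(u_i,u_i'))$. This proves the formula for $\epsilon$ on $H^1(\Sigma,N_\lambda)$. On that lattice $\psi$ is a ratio of two semicharacters for the same form, so it is a character. If $u\in H^1(\Sigma,Q^\vee)$, then by (C1) the bundle in Lemma \ref{lem:epsilon} has central holonomy. All of $G$ then acts on the fiber of $\cL_0$, and we may choose $n\in G'$. Hence $\psi(u)=\epsilon(u)=1$, and $\psi$ descends.

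Translation by an element of $H^1(\Sigma,Z_\lambda^0)$ multiplies $\epsilon$ by the value of $\psi$, which gives the vanishing statement. In the other case $\epsilon$ descends to a nondegenerate $\pm1$-valued quadratic form on the $\mathbb F_2$-vector space $H^1(\Sigma,Z_\lambda/Z_\lambda^0)$. The sum of its values there is $\pm|Z_\lambda/Z_\lambda^0|^g$.
\end{proof}

\subsubsection{Harder--Narasimhan stratification for parabolic bundles}\label{sect:HN}

Let $\cF\to\cM$ be the $G/B$-bundle of reductions to $B$ at $x$. It carries line bundles $\cO(\mu)$ for $\mu\in M$, and its cotangent complex has the class
\begin{equation}\label{eqn:cotangent}
\bL_\cF=R\pi_*(K\otimes E^*\fg)+\sum_{\alpha>0}\cO(-\alpha).
\end{equation}
For a Levi subgroup $H\supset T$, write $C_H$ for its connected center, $\fz_H$ for the Lie algebra of $C_H$, and $H'$ for its derived group. Choose a rational parabolic weight $\sigma$ in the interior of the alcove belonging to $B$. We take it generic: for all Levi subgroups $T\subset H_1\subsetneq H_2$, the projection of $\sigma+N$ to $\fz_{H_1}$ avoids $\fz_{H_2}$. This removes only a locally finite union of proper affine subspaces.

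We use the following standard facts; see \cite[\S9]{Te}, \cite{HS} and \cite[\S8]{AHH}.
\begin{enumerate}
\item Canonical reductions define a $\Theta$-stratification of $\cF$. The strata are indexed by all Levi subgroups $H\supset T$ together with a class $d\in\pi_1(H)$ over $\gamma$. Some strata may be empty.
\item The center $\cZ_{H,d}$ of a stratum is the stack of $\sigma$-semistable $H$-bundles of type $d$ with a reduction to $B\cap H$ at $x$. Its destabilizing cocharacter is a positive multiple of the projection $\nu$ of $d+\sigma$ to $\fz_H$.
\item By genericity, semistable objects are stable. So $\cZ_{H,d}$ is a $C_H$-gerbe over a smooth proper Deligne--Mumford stack with projective coarse space.
\end{enumerate}
Allowing nonstandard $H$ records the position of the canonical reduction relative to the flag. Genericity makes $H$ the centralizer of $\nu$.

\section{Index formulas on $\cM$}

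A \emph{tautological complex of order $n$} is a product
\[
F=\bigotimes_i\Sym^{r_i}\bigl(R\pi_*(A_i\otimes E^*V_i)[m_i]\bigr),\qquad\sum r_i=n,
\]
where the $A_i$ are line bundles on $\Sigma$ and the $V_i$ are representations of $G/C$. Put $R=\bC[T/C]$. We view $\phi\in R$ as a $K$-theory class on $\cF$ through $e^\mu\mapsto\cO(\mu)$, and we study the functional
\[
I_F:R\to\bC,\qquad I_F(\phi)=\chi(\cF,\cL\otimes F\otimes\phi).
\]
For a representation $U$ of $G/C$ one has $I_F(\Tr_U)=\chi(\cM,\cL\otimes F\otimes E_x^*U)$.

\subsection{Recollections on non-abelian localization}

For a center $\cZ=\cZ_{H,d}$, let $\bL^\pm$ be the summands of $\bL_\cF|_\cZ$ of positive and negative $\nu$-weight. The complex
\[
\bE_\cZ=\Sym\bigl(\bL^-\oplus(\bL^+)^\vee\bigr)\otimes\det(\bL^+)^\vee[-\rank\bL^+]
\]
is the expansion of $\lambda_{-1}(\bL^+\oplus\bL^-)^{-1}$ in decreasing weights. Let $\mathcal E$ be a perfect complex on $\cF$ such that $\mathcal E\otimes\bE_\cZ$ has no part of weight zero for almost all $\cZ$. The non-abelian localization theorem \cite[Theorem 2.1]{HL} says that $R\Gamma(\cF,\mathcal E)$ is finite dimensional and that
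\begin{equation}\label{eqn:localization}
\chi(\cF,\mathcal E)=\sum_\cZ\chi(\cZ,\mathcal E\otimes\bE_\cZ).
\end{equation}

This applies to $\mathcal E=\cL\otimes F\otimes\cO(\mu)$. By \eqref{eqn:weight}, the $\nu$-weight of $\cL$ is $-b(\nu,\nu)+O(|\nu|)$. The weights of $F\otimes\cO(\mu)$ are $O(|\nu|)$. By \eqref{eqn:cotangent} and Riemann--Roch, the weights of $\bE_\cZ$ are at most $-c(\nu,\nu)+O(|\nu|)$. The component of $\nu$ in $\fz$ is fixed, and $b'$ is positive on $N'_\bR$. So the total weights are negative for all but finitely many strata. In particular $I_F$ is well defined.

\subsection{Affine Weyl symmetry}

Let $\mathsf V\subset T/C$ be the finite group on which $e^{b'(\xi)}=1$ for all $\xi\in Q^\vee$. Its ideal $\fa\subset R$ is generated by the functions $e^{b'(\xi)}-1$. Let $\fb\supset\fa$ be the ideal of the set of regular points of $\mathsf V$. The preimage of this set in $\widetilde T$ is the union of the free $W$-orbits of the $f_\lambda$, for $\lambda\in P_k$. The next lemma is a form of the symmetry in \cite[\S3]{TW}.

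\begin{lem}\label{lem:support}
If $F$ has order $n$, then $I_F$ vanishes on $\fb^{n+1}$.
\end{lem}

\begin{proof}
Each simple affine root $a$ defines a minimal parahoric subgroup of $G((z))$, and hence a $\bP^1$-fibration $p_a:\cF\to\cF_a$. If a line bundle $\mathcal A$ has degree $m$ on the fibers, then $Rp_{a*}\mathcal A$ and $Rp_{a*}(\mathcal A\otimes\omega_{p_a}^{m+1})$ agree up to an odd shift \cite{De}.

For a finite simple root $\alpha$, we have $\omega_{p_a}=\cO(-\alpha)$, and $\cL\otimes\cO(\mu)$ has degree $\mu(\alpha^\vee)$. For the remaining simple affine root of $\fg_j$, we have $\omega_{p_a}=\cO(\vartheta)$. On these fibers $D_\Sigma\fg_j$ has degree $2h_j^\vee$ \cite{LS}, and the other terms of \eqref{eqn:c1} have degree zero. So $\cL\otimes\cO(\mu)$ has degree $k_j-\mu(\vartheta^\vee)$. In the two cases put
\[
s_a\cdot\mu=s_\alpha(\mu+\rho)-\rho,\qquad s_a\cdot\mu=s_\vartheta(\mu+\rho)-\rho+b'(\vartheta^\vee),
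\]
and extend linearly to $R$. Then $\cL\otimes(\phi+s_a\cdot\phi)$ has direct image zero. The $s_a$ generate an action of $W\ltimes Q^\vee$ on $R$ in which $\xi\in Q^\vee$ multiplies by $e^{b'(\xi)}$. This action preserves every power of $\fb$.

The complex $F$ is not pulled back from $\cF_a$, but it is so up to terms of lower order. Indeed, $V[[z]]$ lies in a lattice which is stable under the parahoric subgroup. So $R\pi_*(A\otimes E^*V)$ maps to a complex pulled back from $\cF_a$, with a cone filtered by line bundles $\cO(\mu)$. Taking symmetric powers and products gives a complex $p_a^*F'$ with a finite filtration. One graded piece is $F$. The others are shifts of complexes $F''\otimes\cO(\mu)$, with $F''$ tautological of order less than $n$.

By induction on $n$, each $I_{F''}$ vanishes on the ideal $\fb^n$. It follows that $I_F(s_a\cdot\phi)=-I_F(\phi)$ for $\phi\in\fb^n$. Translations are products of an even number of reflections, so $I_F$ vanishes on $\fa\fb^n$. The quotient $\fb^{n+1}/\fa\fb^n$ is the space of functions on the finite set of singular points of $\mathsf V$. Hence $I_F|_{\fb^{n+1}}$ is an anti-invariant linear combination of evaluations at these points. If $e^\alpha(f)=1$, then evaluation at $f$ is invariant under $s_\alpha$, since $s_\alpha\cdot\mu-\mu\in\bZ\alpha$. Its coefficient is therefore zero.
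\end{proof}

Since $\Delta$ is invertible modulo $\fb$, it suffices to compute $I_F$ on multiples of a high power of $\Delta$.

\subsection{Localization to Prym varieties}

Let $\eta:\pi_1(\Sigma,x)\to W$ be a homomorphism with image $\Pi$. It defines local systems $N_\eta$ and $M_\eta$, a twisted torus $T_\eta$ over $\Sigma$, and a fixed subgroup $T^\eta\subset T$. Let $\cB_\eta$ be the stack of $N_G(T)$-bundles with a reduction to $T$ at $x$ whose associated $W$-cover has monodromy $\eta$.

If it is nonempty, $\cB_\eta$ is a torsor for the Picard stack of $T_\eta$-bundles. So every object has automorphism group $T^\eta$. By the exponential sequence, the coarse space of each component is a torsor for the abelian variety
\[
\Prym_\eta=H^1(\Sigma,N_\eta\otimes\cO)/H^1(\Sigma,N_\eta).
\]
The set of components is a torsor for the group of coinvariants $H^2(\Sigma,N_\eta)=N_\Pi$, which acts by $P\mapsto P(\xi x)$. The components of type $\gamma$ map to $\cF$.

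Put $H=Z_G((T^\eta)^0)$. Then $\Pi$ lies in the Weyl group of $H$, so $C_H=(T^\eta)^0$ and objects of $\cB_\eta$ induce parabolic $H$-bundles. For a component $\cB$, let $\cB'$ be obtained by adding a trivialization at $x$ of the associated $H/H'$-bundle. It is a gerbe over the coarse space of $\cB$, banded by the finite group $\Gamma=T^\eta\cap H'$. We compute Chern characters on $\cB'$ and view them in $H^*(\Prym_\eta;\bC)$. For an automorphism $f$, the symbol $\ch_f$ denotes the sum of the Chern characters of the eigenspaces, weighted by the eigenvalues.

A \emph{sector} is a pair $(\eta,\Omega)$, where $\Omega$ is a component of $T^\eta$ containing a regular element. There are finitely many sectors. Put
\[
\cN^\vee=R\pi_*\bigl(K\otimes E^*(\fg/\ft)\bigr)+\sum_{\alpha>0}\cO(-\alpha).
\]

\begin{prop}\label{prop:abelianization}
There is an $n_0$, depending only on $G$ and $g$, such that for $\phi\in\Delta^{n_0}R$
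\[
I_F(\phi)=\sum_{(\eta,\Omega)}\ \sum_{\cB}\ \int_{\Omega_c}\int_{\Prym_\eta}\frac{\ch_f(\cL\otimes F\otimes\phi)}{\ch_f\lambda_{-1}(\cN^\vee)}\,df .
\]
Here $\cB$ runs over the components of $\cB_\eta$ of type $\gamma$, and $df$ is the Haar probability measure of $T^\eta_c$. The integrands extend to regular functions on $\Omega$, and only finitely many terms are nonzero.
\end{prop}

\begin{proof}
We evaluate each term of \eqref{eqn:localization} by orbifold Riemann--Roch. Given $\cZ=\cZ_{H,d}$, add a trivialization at $x$ of the associated $H/H'$-bundle to obtain a stack $\cZ'$. This is a finite gerbe over the Deligne--Mumford stack of \S\ref{sect:HN}(3). So $\chi(\cZ,\mathcal E)=\chi(\cZ',\mathcal E^{C_H})$ for any $\mathcal E$.

Let $\cY$ be a component of the inertia stack of $\cZ'$, with tautological automorphism $a$. The value of $a$ at $x$ preserves the flag, and so defines an element $s\in T\cap H'$ of finite order. This element is constant on $\cY$, and $a$ is everywhere conjugate to it. Let $\cN_\cY^\vee$ be the part of $\bL_\cF|_\cY$ on which $a$ or $C_H$ acts nontrivially. Its class is the sum of $\bL^+\oplus\bL^-$ and the conormal bundle of $\cY\to\cZ'$. By the Kawasaki--To\"en formula \cite{Ka,To}, the term of \eqref{eqn:localization} indexed by $\cZ$ is the sum over $\cY$ of the constant terms of the rational functions
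\begin{equation}\label{eqn:kawasaki}
C_H\ni y\longmapsto\int_\cY\frac{\ch_{ay}(\cL\otimes F\otimes\phi)\,\Td(\cY)}{\ch_{ay}\lambda_{-1}(\cN_\cY^\vee)},
\end{equation}
expanded in decreasing $\nu$-weights. The weight estimate above shows that for almost all $\cZ$ each of these constant terms is zero.

\emph{The poles are uniformly bounded.} Decompose $\cN_\cY^\vee$ according to the eigenvalue of $ay$. This eigenvalue is a function $\kappa(y)=e^\alpha(sy)$ which is not identically $1$. Let $n_\kappa$ be the rank of the corresponding summand. Its contribution to \eqref{eqn:kawasaki} is $(1-\kappa)^{-n_\kappa}$ times a class whose component in $H^{2j}$ is a polynomial of degree at most $j$ in $(1-\kappa)^{-1}$.

The ranks $n_\kappa$ grow with $d$. However, the eigenbundles of $E^*\fg$ for $\kappa$ and $\kappa^{-1}$ are dual. So Riemann--Roch bounds $n_\kappa+n_{\kappa^{-1}}$ in terms of $G$ and $g$. The functions $1-\kappa$ and $1-\kappa^{-1}$ differ by a unit, and $\dim\cY\le\dim\cZ'$ is bounded too. Hence the denominator in \eqref{eqn:kawasaki} divides a bounded power of $\prod_\kappa(1-\kappa)$.

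On the other hand, $\ch_{ay}(\Delta^{n_0})$ is divisible by $\Delta(sy)^{n_0-\dim\cY}$. For large $n_0$, therefore, \eqref{eqn:kawasaki} is a Laurent polynomial, and it vanishes unless $sC_H$ contains a regular element. Its constant term is its average over $(C_H)_c$.

\emph{The surviving components.} Suppose $sC_H$ contains a regular element. Then $Z_H(s)\subset N_H(T)$. The frames in which $a$ equals $s$ form a $Z_H(s)$-bundle, and those at $x$ which are compatible with the flag form a $T$-torsor. We obtain an object of some $\cB_\eta$, with $sC_H\subset T^\eta$. As $T^\eta$ acts by automorphisms, stability gives $(T^\eta)^0=C_H$.

Conversely, let $(\eta,\Omega)$ be a sector and $H=Z_G((T^\eta)^0)$. We claim that every object of $\cB_\eta$ induces a semistable parabolic $H$-bundle. Otherwise its canonical reduction would be preserved by a regular automorphism $f\in\Omega$. A parabolic subgroup containing $f$ contains $T$. So the reduction would come from a proper parabolic subgroup of $H$ which contains $T$ and is normalized by $\Pi$. Then $\Pi$ would lie in the Weyl group of the Levi factor and would fix its center. This contradicts $(T^\eta)^0=C_H$.

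These constructions work in families and are inverse to each other. So the surviving $\cY$, for all $\cZ$ together, are the stacks $\cB'$, taken once for each $s\in\Gamma$ such that $(\eta,sC_H)$ is a sector. On them $\cN^\vee_\cY=\cN^\vee$, $\Td(\cY)=1$, and $\int_\cY=|\Gamma|^{-1}\int_{\Prym_\eta}$. Finally, $\Gamma\times C_H\to T^\eta$ is surjective. So averaging over $s\in\Gamma$ and $y\in(C_H)_c$ is integration against $df$.
\end{proof}

\subsection{The contribution of a sector}

Fix a sector $(\eta,\Omega)$. For $f\in\Omega$ choose $\tilde f\in\widetilde T$ with image in $fC$, and define
\[
\iota:\Pi\to Z,\qquad\iota(w)=w(\tilde f)\tilde f^{-1}.
\]
This homomorphism is independent of the choice of $\tilde f$. It is independent of $f$ by continuity, and it is injective because $f$ can be taken regular. In particular only the trivial $\eta$ occurs when $\pi_1(G)$ is free. Choose a lift $u\in H^1(\Sigma,N')$ of $\iota\circ\eta\in H^1(\Sigma,Z)$.

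\begin{lem}\label{lem:basepoint}
There is a flat bundle $P_0\in\cB_\eta$ with finite holonomy, topologically trivial as a $G$-bundle, such that every $f\in\Omega$ acts on $\cL_0|_{P_0}$ by $\epsilon(u)$.
\end{lem}

\begin{proof}
Choose a regular element $\exp(2\pi i\zeta)\in\Omega$ with $\zeta\in N'_\bR$. For $w\in\Pi$, the map $y\mapsto w(y-\zeta)+\zeta$ belongs to $W\ltimes N'$ and fixes $\zeta$. So it preserves the alcove containing $\zeta$, and it fixes the point $\zeta_*$ of that alcove described in (C2). Thus $\zeta_*-\zeta$ is $\Pi$-invariant, and $\tilde f_*=\exp(2\pi i\zeta_*)\in\widetilde T$ maps into $\Omega$.

By (C2), some conjugate $n=g_0\tilde f_*g_0^{-1}$ lifts $w_*$. Let $r=\exp(2\pi i(1-w_*)^{-1}u):\pi_1(\Sigma)\to\widetilde T$. Then
\[
rnr^{-1}=r\,w_*(r)^{-1}\,n=\iota(\eta)\,n .
\]
So $r'=g_0^{-1}rg_0$ conjugates $\tilde f_*$ to $\iota(\eta)\tilde f_*=\eta(\tilde f_*)$. The centralizer of $\tilde f_*$ is $\widetilde T$, so $r'$ takes values in the normalizer of $\widetilde T$ and lifts $\eta$. Let $P_0$ be the bundle with holonomy $r'$.

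Conjugation by $g_0$ identifies the underlying $G$-bundle, with its automorphism $\tilde f_*$, with the pair in Lemma \ref{lem:epsilon}. So $\tilde f_*$ acts by $\epsilon(u)$. The type of $P_0$ as an $H$-bundle is torsion. Applying \eqref{eqn:weight} and Lemma \ref{lem:hecke} to $P_0(\xi_0x)$ therefore shows that $(T^\eta)^0$ acts trivially on $\cL_0|_{P_0}$.
\end{proof}

Let $\Lambda\subset N_\Pi$ be the image of $Q^\vee$, so that $N_\Pi/\Lambda=\pi_1(G)$. The components of type $\gamma$ are those containing the bundles $P_0(\xi x)$, for $\xi\in\xi_0+\Lambda$. The character of $T^\eta$ on $\cL$ is constant on each component. So by Lemma \ref{lem:hecke} the restriction of $e^{b(\xi)}$ to $T^\eta$ depends only on the class of $\xi$ in $N_\Pi$. The same holds for $e^{c(\xi)}$, because $c(N)\subset M$.

A $\Pi$-invariant symmetric form $q$ on $\ft$, combined with the cup product, gives an alternating form on $H^1(\Sigma,N_\eta)$. We write $\omega(q)\in H^2(\Prym_\eta)$ for the resulting class, with the sign for which positive forms give ample classes. For a form which is not invariant, we first average over $\Pi$.

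\begin{lem}\label{lem:characters}
On the component of $P_0(\xi x)$, and for $f\in\Omega$, we have $\ch_f\cO(\mu)=e^\mu(f)$ and
\begin{align}
\ch_f\cL&=\epsilon(u)\,e^{-b(\xi)}(f)\,e^{\omega(b)+\omega_\ab},\label{eqn:chL}\\
\ch_fR\pi_*(A\otimes E^*V)&=\sum_\mu e^\mu(f)\bigl(\chi(A)+\mu(\xi)-\omega(\mu^2)\bigr),\label{eqn:chV}\\
\ch_f\lambda_{-t}R\pi_*(A\otimes E^*V)&=\prod_\mu\bigl(1-te^\mu(f)\bigr)^{\chi(A)+\mu(\xi)}\exp\Bigl(\frac{te^\mu(f)}{1-te^\mu(f)}\,\omega(\mu^2)\Bigr).\label{eqn:chlambda}
\end{align}
Here $\mu$ runs over the weights of a representation $V$ of $N_G(T)$. For regular $f$,
\begin{equation}\label{eqn:euler}
\ch_f\lambda_{-1}(\cN^\vee)=(-1)^{2\rho(\xi)}\,e^{c(\xi)}(f)\,e^{-\omega(c)}\,\Delta(f)^{g-1}\prod_{\alpha>0}\bigl(1-e^{-\alpha}(f)\bigr).
\end{equation}
\end{lem}

\begin{proof}
On the $\Pi$-cover of $\Sigma$ the universal bundle reduces to $T$. Its Chern class lies in $H^2(\cB'\times\Sigma,N_\eta\otimes\bQ)$ and has three K\"unneth components. The one in $H^2(\cB')\otimes N^\Pi_\bQ$ is detected by characters of $H$, so it vanishes by the trivialization at $x$. The mixed component is, up to sign, the identity of $H^1(\Sigma,N_\eta)$. The last is the class of $\xi$, since $P_0$ is flat.

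The formula for $\cO(\mu)$ follows at once. Grothendieck--Riemann--Roch, applied to each eigenbundle of $f$, gives \eqref{eqn:chV}. In particular $c_1(D_\Sigma\fg_j)=\omega(2c_j)$. So \eqref{eqn:chL} follows from \eqref{eqn:c1} and Lemmas \ref{lem:hecke} and \ref{lem:basepoint}.

A class with Chern character $r-\varpi$, where $\varpi\in H^2$, has $p$-th Adams operation $r-p\varpi$. Its $\lambda_{-s}$ therefore has Chern character $(1-s)^r\exp(s\varpi/(1-s))$. This gives \eqref{eqn:chlambda}. For \eqref{eqn:euler}, take $t=1$, $A=K$ and $V=\fg/\ft$. Then combine the factors for $\alpha$ and $-\alpha$, using
\[
\frac{1-e^\alpha}{1-e^{-\alpha}}=-e^\alpha,\qquad\frac{e^\alpha}{1-e^\alpha}+\frac{e^{-\alpha}}{1-e^{-\alpha}}=-1.\qedhere
\]
\end{proof}

It remains to integrate over $\Prym_\eta$. The compact group $T_c^\eta/C_c$ has Lie algebra $(N'_\bR)^\Pi$, and the Pontryagin dual $\widehat\Lambda$ has the dual Lie algebra. A $\Pi$-invariant form $q$ on $\ft'$ gives a map between their complexifications. Let $\delta(q)$ be its determinant with respect to the two Haar probability measures, taken positive for positive $q$. If a positive $q$ is the differential of a homomorphism $T_c^\eta/C_c\to\widehat\Lambda$, then $\delta(q)=|\ker|/|\coker|$. We write $\det(q)$ for the determinant of $q$ in a basis of $Q^\vee$.

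\begin{lem}\label{lem:volume}
For every nondegenerate $\Pi$-invariant symmetric form $q$ on $\ft'$,
\[
\int_{\Prym_\eta}e^{\omega(q)+\omega_\ab}=\mathsf d(\cL)\,|C\cap G'|\,|Z|^{1-2g}\,\delta(q)\det(q)^{g-1}.
\]
\end{lem}

\begin{proof}
By Zariski density we may assume that $q$ is positive on $N'_\bR$ and integral on $N$. The classes $\omega(q)$ and $\omega_\ab$ live on the two summands of $H^1(\Sigma,\ft'_\eta)\oplus H^1(\Sigma,\fz)$. So the left side depends on $\omega_\ab$ only through the factor $\mathsf d(\cL)$. We may thus take $\omega_\ab=\omega(q^\ab)$ for a positive unimodular form $q^\ab$ on $N/N'$, for which this factor is $1$.

The map $q+q^\ab:N\to M$ is injective, with cokernel of order $D=|Z|^{-2}\det(q)$. Let $i_p$ be the ratio $|\coker|/|\ker|$ for the induced map $H^p(\Sigma,N_\eta)\to H^p(\Sigma,M_\eta)$. The long exact sequence and the Euler characteristic formula for a finite local system give
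\[
i_0i_2/i_1=D^{2-2g}.
\]
Put $r=|(M_\Pi)_{\rm tors}|/|(N_\Pi)_{\rm tors}|$. Modulo torsion, the map on $H^2$ is the transpose of the map on $H^0$. Hence $i_2=ri_0$. Modulo torsion, the map on $H^1$ is the polarization $\omega(q+q^\ab)$, by Poincar\'e duality. Its degree is the square of the integral $v$ that we want. The torsion subgroups of $H^1(\Sigma,N_\eta)$ and $H^1(\Sigma,M_\eta)$ are dual to those of $M_\Pi$ and $N_\Pi$ respectively, so $i_1=v^2/r$. Together these relations give $v=i_2D^{g-1}$.

The Pontryagin dual of the map on $H^2$ is a homomorphism $T^\eta_c\to\widehat{N_\Pi}$. It restricts to a map $C_c\to\widehat{\pi_1(G)}$, with kernel $C\cap G'$ and cokernel $\widehat Z$. On the quotients it induces a map $T^\eta_c/C_c\to\widehat\Lambda$ with differential $q$. Therefore $i_2=\delta(q)|C\cap G'|/|Z|$.
\end{proof}

\subsection{The index formula}\label{sect:index}

To each of the following two series of tautological complexes we attach $W$-invariant formal functions $\Psi$ and $\Upsilon$ on $T/C$:
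\begin{align*}
F_t&=\sum_nt^n\Sym^n\bigl(R\pi_*(A\otimes E^*V)[1]\bigr):&\Psi&=\sum_\mu{\rm Li}_2(te^\mu),&\Upsilon&=\prod_\mu(1-te^\mu)^{\chi(A)};\\
F_t&=\exp(tE_\Sigma^*V):&\Psi&=-t\Tr_V,&\Upsilon&=1.
\end{align*}
We also allow finite products of such series, possibly in several variables. The functions $\Psi$ then add, and the functions $\Upsilon$ multiply. In every case \eqref{eqn:chV} and \eqref{eqn:chlambda} say that
\begin{equation}\label{eqn:chF}
\ch_fF_t=\Upsilon(f)\,e^{-\partial_\xi\Psi(f)}\,e^{\omega(\Hess\Psi(f))}.
\end{equation}
For $\lambda\in P_k$ let $f_{\lambda,t}=e^\zeta$, where $\zeta\in\ft'[[t]]$ is the unique solution of the Bethe ansatz equation
\[
b'(\zeta)+d\Psi(e^\zeta)=2\pi i(\lambda+\rho).
\]
Thus $f_{\lambda,0}=f_\lambda$. Define
\[
\theta_t(f)=\frac{\Delta(f)}{\det\bigl(b'+\Hess\Psi(f)\bigr)},
\]
and write $e^{-2\pi i\lambda(\gamma)}$ for the root of unity $e^{-2\pi i\lambda(\xi_0)}$.

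\begin{thm}\label{thm:index}
Let $G$ be any connected reductive group and $\gamma\in\pi_1(G)$. Let $\cL$ be a line bundle on $\cM$ of level $k\ge0$ on which $C$ acts trivially. For $F_t$ as above and any representation $U$ of $G/C$,
\[
\chi(\cM,\cL\otimes F_t\otimes E_x^*U)=\frac{\mathsf d(\cL)}{|Z|^{2g}}\sum_{\lambda\in P_k}e^{-2\pi i\lambda(\gamma)}\,\fG_\lambda\,\theta_t(f_{\lambda,t})^{1-g}\,\Upsilon(f_{\lambda,t})\Tr_U(f_{\lambda,t}).
\]
\end{thm}

\begin{proof}
At a fixed order in $t$, both sides are linear in $\phi=\Tr_U\in R^W$ and vanish on a power of $\fb\cap R^W$. For the left side this is Lemma \ref{lem:support}. So we may assume that $\phi$ is divisible by as high a power of $\Delta$ as we like. Then
\[
\varphi=\phi\,\Upsilon\,\theta_t^{1-g}\Big/\prod_{\alpha>0}(1-e^{-\alpha})
\]
has coefficients in $\Delta R$, and Proposition \ref{prop:abelianization} applies.

Let $m_t(f)=f\exp(b'^{-1}d\Psi(f))$. This is a $W$-equivariant formal automorphism of $T/C$. It preserves each $\Omega/C$ and each divisor $e^\alpha=1$, and $m_t(f_{\lambda,t})=f_\lambda$. Put $\mathsf c=\mathsf d(\cL)|C\cap G'||Z|^{1-2g}$. By \eqref{eqn:chL}, \eqref{eqn:euler}, \eqref{eqn:chF} and Lemma \ref{lem:volume}, the sector $(\eta,\Omega)$ contributes
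\[
\mathsf c\,\epsilon(u)(-1)^{2\rho(\xi_0)}\sum_{\xi\in\xi_0+\Lambda}\int_{\Omega_c/C_c}\varphi(f)\,e^{-b'(\xi)}(m_tf)\,\delta\bigl(b'+\Hess\Psi(f)\bigr)\,df .
\]
The Jacobian determinant of $m_t$ on $\Omega/C$ is $\delta(b'+\Hess\Psi)/\delta(b')$. We may change variables by $m_t$, because a formal automorphism which is the identity at $t=0$ acts trivially on de Rham cohomology. The sum over $\xi$ becomes
\[
\delta(b')\sum_{\xi\in\xi_0+\Lambda}\int_{\Omega_c/C_c}\varphi(m_t^{-1}f)\,e^{-b'(\xi)}(f)\,df=\sum_{f\in\mathsf V\cap(\Omega/C)}\varphi(m_t^{-1}f)\,e^{-b'(\xi_0)}(f).
\]
This equality is Fourier inversion for the homomorphism $T_c^\eta/C_c\to\widehat\Lambda$ defined by $b'$. The kernel of that homomorphism is $\mathsf V\cap(T^\eta/C)$, and $|\ker|/|\coker|=\delta(b')$. The singular points $f$ contribute zero.

Now sum over all sectors. The map $\widetilde T\to T/C$ has degree $|Z||C\cap G'|$. So we may sum over the regular $\tilde f\in\widetilde T$ lying over $\mathsf V$, provided that we replace $\mathsf c$ by $\mathsf d(\cL)|Z|^{-2g}$. Let $\tilde f\in Wf_\lambda$, with image $f\in T$. The map $w\mapsto w(\tilde f)\tilde f^{-1}$ is an isomorphism from the stabilizer of $f$ in $W$ onto $Z_\lambda$. Hence $(\eta,\Omega)\mapsto\iota\circ\eta$ is a bijection from the sectors containing $f$ to $H^1(\Sigma,Z_\lambda)$. The factors $\epsilon(u)$ therefore add up to $\fG_\lambda$.

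Finally, $(-1)^{2\rho(\xi_0)}e^{-b'(\xi_0)}(\tilde f)=e^{-2\pi i\lambda(\gamma)}$ on the whole orbit $Wf_\lambda$, since $W$ acts trivially on weights modulo $Q$. Summing over the orbit with the identity $\sum_{w\in W}\prod_{\alpha>0}(1-e^{-w\alpha})^{-1}=1$ gives the formula.
\end{proof}

\section{The equivariant Verlinde formula}

From now on $\cL$ is positive. We use the notation of \S\ref{sect:index} with $\Psi=\sum_\alpha{\rm Li}_2(te^\alpha)$. Explicitly, $f_{\lambda,t}=e^\zeta$ and $\theta_t$ are given by
\[
b'(\zeta)-\sum_\alpha\alpha\log\bigl(1-te^{\alpha(\zeta)}\bigr)=2\pi i(\lambda+\rho),\qquad
\theta_t=\frac{\prod_\alpha(1-e^\alpha)}{\det\Bigl(b'+\sum_\alpha\frac{te^\alpha}{1-te^\alpha}\,\alpha^2\Bigr)}.
\]

\subsection{Quantization and vanishing}

Two results of \cite{HL} carry over to our setting.

\begin{prop}\label{prop:quantization}
If $\deg L\ge0$, then the weight $n$ part of $R\Gamma(\cH^\sst,\cL)$ is $R\Gamma(\cM,\cL\otimes\Sym^n\cP_L)$.
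\end{prop}

\begin{proof}
The quantization theorem \cite[Proposition 2.2]{HL} concerns a perfect complex on a quasi-smooth stack with a $\Theta$-stratification. It says that restriction to the semistable locus preserves cohomology, provided that on the center of each unstable stratum the weights of the complex are less than the weight of $\det\bL^+$.

Apply it to the Harder--Narasimhan stratification of $\cH/\bC^*$, and to the twists of $\cL$ by characters of $\bC^*$. On a stratum of slope $\nu$ the weight of $\det\bL^+$ is $2\deg(L)\rho(\nu)\ge0$ \cite[\S3.1]{HL}. Neither the stratification nor this computation uses a hypothesis on $\pi_1(G)$. By \eqref{eqn:weight}, the weight of $\cL$ and of its twists is $-b(\nu,\nu)<0$. The projection formula for $\cH\to\cM$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:vanishing}
For every $L$ and $n$, we have $H^i(\cM,\cL\otimes\Sym^n\cP_L)=0$ for $i>0$.
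\end{prop}

\begin{proof}
Fix a bundle of type $\gamma$. Let $\widetilde\cM$ be the stack of torsors under the inner form of $\widetilde G$ that it defines. This is the stack of $\widetilde G$-bundles twisted by a central element. Teleman's theorem \cite[Theorem A.1 and \S A.1]{HL} asserts the required vanishing on $\widetilde\cM$, for every $L$ and every line bundle of positive level.

Let $\cM_{C,0}$ be the stack of $C$-bundles of degree zero. The isogeny $C\times\widetilde G\to G$ induces a map $\cM_{C,0}\times\widetilde\cM\to\cM$. This map is a torsor for the Picard stack of bundles under the finite kernel. So it is a finite gerbe followed by a finite \'etale cover, and pullback is injective on cohomology. The Picard group of $\widetilde\cM$ is discrete \cite{BLS}, so by the see-saw principle $\cL$ pulls back to an exterior product. One factor has level $k$, and the other comes from an ample bundle on the abelian variety underlying $\cM_{C,0}$. The K\"unneth formula now gives the claim.
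\end{proof}

\subsection{The main index formula}

Let $\chi_{\bC^*}(\cH^\sst,\cL)$ be the generating series of the Euler characteristics of the weight spaces. Put $\#_L=-\rank(\fg')\chi(L)-\dim(\fz)h^0(L)$.

\begin{thm}[Equivariant Verlinde index formula]\label{thm:main_index}
Let $G$ be any connected reductive group, $\gamma\in\pi_1(G)$, and $\cL$ a positive line bundle on $\cM$. If $\deg L\ge0$, then
\begin{equation}\label{eqn:main}
\chi_{\bC^*}(\cH^\sst,\cL)=\frac{\mathsf d(\cL)}{|Z|^{2g}}(1-t)^{\#_L}\sum_{\lambda\in P_k}e^{-2\pi i\lambda(\gamma)}\,\fG_\lambda\prod_\alpha\bigl(1-te^\alpha(f_{\lambda,t})\bigr)^{-\chi(L)}\theta_t(f_{\lambda,t})^{1-g}.
\end{equation}
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:quantization} with Theorem \ref{thm:index} for $A=L^\vee\otimes K$ and $V=\fg'$, noting that $\chi(A)=-\chi(L)$. The trivial summand of $\cP_L$ contributes $(1-t)^{-\dim(\fz)h^0(L)}$.
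\end{proof}

\begin{ex}
Let $G=PGL_2=SO_3$. The Pfaffian bundle $\Pf$ is a square root of $D_\Sigma\fg$ \cite{LS,BLS}, so $\Pf^m$ has level $k=2m$. On orthogonal bundles $A\oplus\cO\oplus A^{-1}$ the Pfaffian is $\det^{-1}R\Gamma(\sqrt K\otimes A)$. So its pullback to $J$ is the line bundle of the symmetric theta divisor defined by $\sqrt K$. The semicharacter of that bundle is a quadratic form on $H^1(\Sigma,\bZ/2)$ with Arf invariant $h^0(\sqrt K)$ modulo $2$ \cite{Mu2}.

Here $w_*=-1$, so $\epsilon=\varsigma$. Only the middle weight of $P_k$ has a nontrivial stabilizer. Its Gauss sum is $2^{2g}$ for even $m$ and $(-1)^{h^0(\sqrt K)}2^g$ for odd $m$. With $L=K$ and $y=e^\alpha$, formula \eqref{eqn:main} becomes \eqref{eqn:PGL2}. For $m=1$ the outer solutions satisfy $y+y^{-1}=2t$, which gives the closed form in the introduction.
\end{ex}

\begin{ex}
Let $G$ be semisimple with cyclic fundamental group, and suppose that $b$ is an even form on $N$. For $PGL_2$ this means $4\mid k$. By \eqref{eqn:bstar}, $\beta$ is trivial, so $\epsilon$ is the restriction of the character $\psi$ of $H^1(\Sigma,Z)$. The \'etale cover in the proof of Proposition \ref{prop:vanishing} has group $H^1(\Sigma,Z)$, and it pulls back to $J\otimes Q^\vee\to J\otimes N$. We can therefore twist $\cL$ by a flat line bundle so that $\psi=1$. Then $\fG_\lambda=|Z_\lambda|^{2g}$, and for simple $G$ and $L=K$ we obtain the expression predicted in \cite{GPRS}.
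\end{ex}

\subsection{The equivariant Verlinde formula}

\begin{thm}[Equivariant Verlinde formula]\label{thm:main}
Let $G$ be any connected reductive group, $\gamma\in\pi_1(G)$, and $\cL$ a positive line bundle on $\cM$. Suppose that either
\begin{enumerate}
\item $\deg L\ge g$, or
\item $g>1$, $\deg L=g-1$ and $L^2\not\simeq K$.
\end{enumerate}
Then $\cH^\sst$ is a classical stack, $H^i(\cH^\sst,\cL)=0$ for $i\ne0$, and $\dim_{\bC^*}H^0(\cH^\sst,\cL)$ equals the right side of \eqref{eqn:main}.
\end{thm}

Propositions \ref{prop:quantization} and \ref{prop:vanishing} rule out cohomology in positive degrees. A line bundle on a classical stack has none in negative degrees. So the theorem follows from Theorem \ref{thm:main_index} and the next proposition.

\begin{prop}\label{prop:classical}
Under either hypothesis of Theorem \ref{thm:main}, the stack $\cH$ is classical.
\end{prop}

\begin{proof}
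The stack $\cH$ is smooth over the corresponding stack for the adjoint group, so we may take $G$ semisimple. Put $\ell=\deg L$ and $A=K\otimes L^\vee$. A quasi-smooth stack is classical when its dimension does not exceed its virtual dimension, which here is $\dim\cM+\chi(L)\dim G$. For a bundle with adjoint bundle $\fg_E$, Serre duality gives
\[
h^0(L\otimes\fg_E)=h^0(A\otimes\fg_E)+\chi(L)\dim G .
\]
So it suffices to prove that $\dim\cH_A^\cl\le(g-1)\dim G$.

The hypotheses enter through the inequality
\begin{equation}\label{eqn:h0}
h^0(A^d)\le(d-1)\ell\qquad\text{for }d\ge2 .
\end{equation}
In case (1) it follows from $\deg A\le g-2$ and $h^0(A^d)\le\max(g,\,d\deg A-g+1)$. In case (2) it is an equality, because $h^1(A^d)=0$.

Let $(E,\phi)$ be an $A$-valued Higgs bundle. At a general point of $\Sigma$, the semisimple part of $\phi$ has centralizer conjugate to some Levi subgroup $H\supset T$, and the adjoint orbit of $\phi$ has some dimension $2m\ge\dim G-\dim H$. The pairs $(H,m)$ divide $\cH_A^\cl$ into finitely many constructible sets. Fix one of them. We show that its image under the Hitchin map has dimension at most $m\ell$, and that the fibers have dimension at most $(g-1)\dim G-m\ell$.

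\emph{The image.} Let $p_1,\dots,p_n$ be basic invariants of $W$, of degrees $d_i\ge2$. Let $q_1,\dots,q_n$ be basic invariants of the Weyl group of $H$, of degrees $e_j$. Choose them so that $q_1,\dots,q_r$ are linear coordinates on $\fz_H$ and the others vanish on $\fz_H$. Let $X\in\fz_H$ have centralizer $H$. The matrix $(\partial p_i/\partial q_j)$ is invertible at $X$. By Laplace expansion, there is a set $I$ of $r$ indices such that the minors $(i\in I,\,j\le r)$ and $(i\notin I,\,j>r)$ are both nonzero at $X$.

The first condition says that $(p_i)_{i\in I}:\fz_H\to\bC^r$ is \'etale at $X$. The second minor is a nonzero homogeneous polynomial of degree $\sum_{i\notin I}d_i-\sum_{j>r}e_j$, so this number is nonnegative. The sums $\sum(d_i-1)$ and $\sum(e_j-1)$ count the positive roots of $G$ and of $H$. Hence
\[
\sum_{i\in I}(d_i-1)\le\tfrac12(\dim G-\dim H)\le m .
\]
Apply this over the algebraic closure of $\bC(\Sigma)$, with $X$ conjugate to the semisimple part of $\phi$. It shows that the image is a finite union of constructible sets, each mapping with finite fibers to $\bigoplus_{i\in I}H^0(A^{d_i})$ for one such $I$. By \eqref{eqn:h0}, its dimension is at most $m\ell$.

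\emph{The fibers.} Let $\cS$ be a smooth irreducible locally closed substack of a fiber. Choose a smooth map $S\to\cS$ from an irreducible variety. The invariants of $\phi$ are constant on $S$. So they lift to a fixed section $X$ of $\ft\otimes A$ over a fixed finite cover $\Sigma'\to\Sigma$, with $\Sigma'$ smooth and connected.

Over the function field of $\Sigma'$, with constants extended to $\overline{\bC(S)}$, all torsors under connected linear groups are trivial by Steinberg's theorem. Over this field we can thus trivialize $E$ and conjugate the semisimple part of $\phi$ to $X$. Within the split centralizer of $X$, we can then conjugate the nilpotent part into the nilradical $\fn$ of ${\rm Lie}\,B$. The resulting $B$-reduction extends over the whole curve. After replacing $S$ by a variety \'etale over it, we may assume that $E$ has a $B$-reduction over $\Sigma'\times S$ in which $\phi\in X+\fn$.

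Fix $s\in S$. Let $\fk$ and $\cQ$ be the kernel and cokernel of $\ad\phi:\fg_E\to\fg_E\otimes A$ at $s$. The hypercohomology of this complex governs deformations of $(E,\phi)$. It satisfies $\bH^0=H^0(\fk)$, and there is an exact sequence $0\to H^1(\fk)\to\bH^1\to H^0(\cQ)\to0$. Therefore
\[
\dim\cS\le-\chi(\fk)+\dim{\rm im}\bigl(T_sS\to H^0(\cQ)\bigr).
\]
In any local trivialization, the last map is $v\mapsto\partial_v\phi$.

Put $\cV=\fg_E/\fk$, a vector bundle of rank $2m$. The Killing form turns $\ad\phi$ into an injective alternating map $\cV\to\cV^\vee\otimes A$. Its cokernel is the torsion subsheaf $\tau\subset\cQ$, which has length $2m\deg A+2\deg\fk$. The inverse of this map defines a perfect pairing on $\tau$, with values in principal parts of sections of $A$. For rational sections $Y,Y'$ of $\fg_E$, the pairing sends the classes of $[Y,\phi]$ and $[Y',\phi]$ to the principal part of $(\phi,[Y,Y'])$.

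For a general point $y\in\Sigma'$, the map $s'\mapsto\phi_{s'}(y)$ has constant invariants and constant orbit dimension near $s$. So near $s$ it lands in $\mathbb O\cap(X(y)+\fn)$ for a single adjoint orbit $\mathbb O$. It follows that $\partial_v\phi=[Y_v,\phi]$ for some rational $Y_v$. Thus the image of $T_sS$ lies in $\tau$. The variety $\mathbb O\cap(X(y)+\fn)$ is Lagrangian for the Kirillov--Kostant form \cite[Theorem 3.3.7]{CG}, so $(\phi,[Y_v,Y_{v'}])=0$. The vanishing of a principal part can be tested on $\Sigma'$. Hence the image of $T_sS$ generates an isotropic subsheaf of $\tau$, which has at most half the length of $\tau$. We conclude that
\[
\dim\cS\le(g-1)(\dim G-2m)-\deg\fk+(m\deg A+\deg\fk)=(g-1)\dim G-m\ell.\qedhere
\]
\end{proof}

\subsection{Sharpness of the hypothesis on $L$}

\begin{prop}\label{prop:sharp}
Let $g>1$, and suppose that $L$ satisfies neither hypothesis of Theorem \ref{thm:main}. Then for $G=SL_2$ and some level $k>0$, the right side of \eqref{eqn:main} differs from $\dim_{\bC^*}H^0(\cH^{\cl,\sst},\cL)$.
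\end{prop}

\begin{proof}
Suppose first that $\deg L<g-1$, so that $\chi(L)\le-1$. Let $y_j=e^{2\pi ij/(k+2)}$ for $1\le j\le k+1$. To first order in $t$, the Bethe equation moves $\log y_j$ by $-\frac{2t}{k+2}(y_j-y_j^{-1})$. Substituting this into \eqref{eqn:main}, we find that the coefficient of $t$ is
\[
\Bigl(\chi(L)+\frac{4(g-1)}{k+2}\Bigr)\sum_{j=1}^{k+1}\Bigl(\frac{2(k+2)}{2-y_j-y_j^{-1}}\Bigr)^{g-1}(1+y_j+y_j^{-1}).
\]
Both factors of the summand increase with $y_j+y_j^{-1}$. The first is positive, and the values of the second add up to $k-1$. By Chebyshev's sum inequality the sum is positive for $k>1$. So for $k+2>4(g-1)$ the coefficient is negative, and it cannot be a dimension.

Now let $L^2\simeq K$. Choose $L'$ of degree $g-1$ which is not a theta characteristic. For $SL_2$ the right side of \eqref{eqn:main} depends only on $\deg L$. By Theorem \ref{thm:main} it is therefore the Hilbert series of $H^0(\cH_{L'}^\sst,\cL)$. The Hitchin map is proper on the moduli space \cite{Ni}, so this is a finite module over the ring of functions on $H^0(L'^2)\simeq\bC^{g-1}$. The series thus has a pole of order at most $g-1$ at $t=1$.

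For $L$ itself the Hitchin base is $H^0(K)\simeq\bC^g$. A general spectral curve is smooth and connected, so some irreducible component of $\cH_L^{\cl,\sst}$ dominates the base \cite{BNR}. A power of the determinant bundle descends to an ample bundle on the moduli space. So for some $k$ there is a homogeneous section of $\cL$ which does not vanish identically on that component. It generates a free module over the ring of functions on the base. Hence the graded dimension grows at least like $(1-t^2)^{-g}$ as $t\to1$, and the two series differ.
\end{proof}

\end{document}
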